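\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fq}{\mathbb F_q}

\begin{document}
\title{On the bounded multiplicity problem for Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 20G10, 14M27, 11B85}
\keywords{Weyl modules, branching, symmetric subgroups, Frobenius morphism, finite automata}

\begin{abstract}
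We study the {\it bounded multiplicity problem} for the restriction of Weyl modules from a reductive group $G$ in characteristic $p$ to a reductive subgroup. For $G$ simple and $p$ odd, we determine the subgroups for which the branching multiplicities are bounded. For $p$ odd, we also prove that the eigenspaces of a symmetric subgroup in Weyl modules have bounded dimension, and we show that this fails for general spherical subgroups. The bounds extend to Ext groups of each fixed degree.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{s1}

Let $k$ be an algebraic closure of $\mathbb F_p$ and let $G$ be a connected reductive group over $k$, with flag variety $\B_G$. A dominant weight $\lambda$ determines a line bundle $\cL(\lambda)$ on $\B_G$ and two $G$-modules
$$\nabla_G(\lambda)=H^0(\B_G,\cL(\lambda)),\qquad \Delta_G(\lambda)=\nabla_G(\lambda^*)^*,$$
where $\lambda^*=-w_0\lambda$. The second is the {\it Weyl module} of highest weight $\lambda$ (see Jantzen \cite{ja}).

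Let $H$ be a closed connected reductive subgroup of $G$, with Borel subgroup $B_H$. The $B_H$-eigenvectors of weight $\mu$ in $\Delta_G(\lambda)$ form the space
$$\Hom_H(\Delta_H(\mu),\Delta_G(\lambda)),$$
and we call its dimension a {\it branching multiplicity}. The {\it bounded multiplicity problem} asks when these numbers are bounded independently of $\lambda$ and $\mu$. It also asks the same question for the eigenspaces $\Hom_H(\chi,\Delta_G(\lambda))$, where $\chi$ is a character of $H$.

In characteristic zero, the first question was answered by Kr\"amer \cite{kr}. The second was answered by Vinberg and Kimelfeld \cite{vk}: the eigenspaces have bounded dimension exactly when $H$ is {\it spherical}, that is, has a dense orbit on $\B_G$. Kobayashi and Oshima \cite{ko} extended these criteria to real groups. In characteristic $p$, the answer is known when $\Delta_G(\lambda)$ is replaced by $\nabla_G(\lambda)$.

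\begin{thm}[Brundan \cite{br}]\label{tbr}
Let $G$ be simple and let $H$ be a proper connected reductive subgroup. Then $\dim\Hom_H(\Delta_H(\mu),\nabla_G(\lambda))\leqslant1$ for all $\lambda,\mu$ if and only if $B_H$ has a dense orbit on $\B_G$. For $p$ odd, this happens exactly when $(G,H)$ is the image, under a central isogeny, of one of the pairs $(SL_{n+1},GL_n)$, $(Spin_{n+1},Spin_n)$.
\end{thm}

A section of a line bundle is determined by its restriction to a dense orbit. A Weyl module is a top cohomology group, to which every orbit can contribute, and much less is known about its multiplicities. Most of the earlier work concerns the case $H=G$. (See Carter and Payne \cite{cp}, Cox and Parker \cite{cox}, Dodge \cite{do}, Lyle \cite{ly}, Maliakas and Stergiopoulou \cite{ms}, and Parker \cite{pa}.) For $H=G=SL_2$, Erdmann, Hannabuss and Parker \cite{ehp} and Baier, Lamzin and Miemietz \cite{blm} gave bounds for Ext groups of a fixed degree, and the question for larger groups is raised in \cite{ehp}. For simple modules such bounds exist in degree one (Parshall and Scott \cite{ps}) but not in degree two (Stewart \cite{stw}).

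\medskip
The subject of this paper is the case of a proper subgroup. Our first result solves the branching problem for simple groups in odd characteristic.

\begin{thm}\label{t1}
Let $p$ be odd, let $G$ be simple and let $H$ be a proper connected reductive subgroup. The following conditions are equivalent.

{\rm i)} $\dim\Hom_H(\Delta_H(\mu),\Delta_G(\lambda))$ is bounded independently of $\lambda$ and $\mu$.

{\rm ii)} For each $m\geqslant0$, $\dim\Ext^m_H(\Delta_H(\mu),\Delta_G(\lambda))$ is bounded independently of $\lambda$ and $\mu$.

{\rm iii)} $(G,H)$ is the image of $(SL_{n+1},GL_n)$ or of $(Spin_{n+1},Spin_n)$ under a central isogeny.
\end{thm}

The bound is not $1$ in general. Indeed, for a partition $\lambda$ the module $\Delta_{GL_n}(\lambda)$ is a direct summand of the restriction of $\Delta_{GL_{n+1}}(\lambda,0)$, so the examples in \cite{do,ly} give large branching multiplicities when $n$ is large.

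For the eigenspaces we prove the following.

\begin{thm}\label{t2}
Let $p$ be odd, let $\theta$ be an involution of a connected reductive group $G$, and let $K$ be an open subgroup of $G^\theta$. For each $m\geqslant0$ there is a constant $C$ such that
$$\dim\Ext^m_K(\chi,\Delta_G(\lambda))\leqslant C$$
for all dominant weights $\lambda$ and all characters $\chi$ of $K$.
\end{thm}

Symmetric subgroups are spherical, but the theorem does not extend to all reductive spherical subgroups. Thus the criterion of Vinberg and Kimelfeld is false for Weyl modules.

\begin{prop}\label{pneg}
For $n\geqslant2$ and any $p$, the spherical subgroup $SL_n$ of $SL_{n+1}$ satisfies
$$\dim\Delta_{SL_{n+1}}(d\varpi_1)^{SL_n}\geqslant 1+\lfloor\log_p(1+d/n)\rfloor .$$
\end{prop}

The upper bounds come from one geometric statement. It uses the following strengthening of the condition that there are finitely many orbits.

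\begin{defn}\label{dcon}
An action of a smooth affine group $H$ on a smooth variety $X$ is {\it contracting} if it has finitely many orbits and the following hold for each $x\in X$.

a) The scheme-theoretic stabilizer $S$ of $x$ is smooth, and $S^\circ$ is solvable.

b) There is a cocharacter $\tau:\mathbb G_m\to S$ whose weights are positive on the Lie algebra of the unipotent radical of $S$ and negative on the normal space $N=T_xX/T_x(Hx)$.
\end{defn}

Here neither $H$ nor $X$ need be connected. A function on $\mathbb N^e$ is {\it $p$-automatic} if a finite automaton computes it from the base $p$ digits of the $e$ arguments, read in parallel. Such a function takes finitely many values.

\begin{thm}\label{t3}
Let $X$ be a smooth projective variety with a contracting action of $H$ and an ample $H$-equivariant line bundle. Let $L_0,\ldots,L_e$ be $H$-equivariant line bundles, and put $L(a)=L_1^{a_1}\otimes\cdots\otimes L_e^{a_e}$ for $a\in\mathbb N^e$. For each $m$, the function
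$$a\longmapsto\dim H^m([X/H],L_0\otimes L(a))$$
is $p$-automatic. In particular, it is bounded.
\end{thm}

Applied to flag varieties, the theorem gives more than boundedness.

\begin{corl}\label{c1}
Let $(G,H)$ be $(GL_{n+1},GL_n)$ with $p$ arbitrary, or $(SO_{n+1},SO_n)$ with $p$ odd. Fix $m$ and dominant weights $\lambda_1,\ldots,\lambda_e$ of $G$ and $\mu_1,\ldots,\mu_e$ of $H$. Then
$$a\longmapsto\dim\Ext^m_H\Big(\Delta_H\big(\textstyle\sum a_i\mu_i\big),\Delta_G\big(\textstyle\sum a_i\lambda_i\big)\Big)$$
is $p$-automatic. In particular, $\dim\Ext^m_H(\Delta_H(\mu_1+p^r\mu_2),\Delta_G(\lambda_1+p^r\lambda_2))$ is an eventually periodic function of $r$. The same statements hold in the situation of Theorem \ref{t2}, with characters of $K$ in place of the modules $\Delta_H(\mu)$.
\end{corl}

Theorem \ref{t3} also covers the case $H=G$, by Proposition \ref{pgroup}. As far as we know, the bounds above were previously available only in small rank. Our constants depend on $p$ and are not explicit. We do not decide which of the non-symmetric spherical subgroups have bounded eigenspaces.

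\medskip
The main tool is a descent along the Frobenius morphism, one digit at a time. Descents of this kind occur in the recursions of Parker \cite{pa} and Donkin \cite{dk}, and in Kameko's work on the Steenrod algebra \cite{ka}. We show that the descent produces only finitely many sheaves. This is related to finite $F$-representation type \cite{sv}, and the use of a finite field for such a purpose appears in Monsky and Teixeira \cite{mt}. The estimate in Lemma \ref{lwin} is of a kind familiar from Cartier modules \cite{bb}. Contracting slices to Borel orbits in symmetric varieties were constructed by Mars and Springer \cite{mars}.

\medskip
Section \ref{s2} defines the weights of a sheaf along an orbit and gives their basic properties. Theorem \ref{t3} is proved in Section \ref{s3}. In Section \ref{s4} we show that the relevant actions are contracting. The remaining results are deduced in Section \ref{s5}.

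\section{Preliminaries}\label{s2}

In this section and the next, $H$, $X$ and the $L_i$ are as in Theorem \ref{t3}.

\begin{nota}\label{nota}
For each orbit choose a point $x$, with stabilizer $S$ and normal space $N$. Write $S^\circ=T\ltimes V$, where $T$ is a maximal torus and $V$ is the unipotent radical. Call a cocharacter of $T$ {\it admissible} if it satisfies Definition \ref{dcon}(b). Admissible cocharacters exist, since maximal tori are conjugate. They are defined by strict linear inequalities, so they span the rational cocharacter space of $T$.

Choose a finite field $\Fq$ over which all these data, and the ample bundle, are defined and all the tori $T$ are split. We work over $\Fq$, which does not change dimensions of cohomology groups. A {\it sheaf} on an $H$-stable open set $U\subset X$ means an $H$-equivariant quasi-coherent sheaf, and cohomology and Ext groups are taken on the stack $[U/H]$. Since $X$ is smooth and has an ample equivariant line bundle, every coherent sheaf on $U$ has a finite resolution by equivariant vector bundles.

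Fix such an open set $U$ and an orbit $Z$ which is closed in $U$. Let $I$ be its ideal, let $j:U\setminus Z\to U$ be the inclusion, and let $x,S,T,V,N$ be the data attached to $Z$. Fix an admissible cocharacter $\tau$.
\end{nota}

Taking the fibre at $x$ identifies the sheaves killed by $I$ with the $S$-modules. We call a sheaf {\it torsion} if it vanishes on $U\setminus Z$. A coherent torsion sheaf has finite length, and its composition factors are simple $S$-modules. Every torsion sheaf is the union of its coherent subsheaves.

\begin{defn}
Let $\nu\in\mathbb Z$. For a finite dimensional $S$-module $W$, let $[W:\nu]$ be the dimension of the $\tau$-weight space of weight $\nu$. For a coherent sheaf $M$ on $U$, put
$$[M:\nu]=\sum_{i\geqslant0}[I^iM/I^{i+1}M:\nu].$$
For a torsion sheaf $M$, let $[M:\nu]$ be the supremum of these numbers over its coherent subsheaves. We say that $\nu$ is a {\it weight} of $M$ if the {\it multiplicity} $[M:\nu]$ is nonzero.
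\end{defn}

\begin{lem}\label{ladd}
The multiplicities of a coherent sheaf $M$ are finite, its weights are bounded below, and the least weight of $I^iM$ tends to infinity with $i$. Multiplicities are additive on short exact sequences of coherent sheaves, and on short exact sequences of torsion sheaves.
\end{lem}

\begin{proof}
The $S$-module $I^iM/I^{i+1}M$ is a quotient of $\Sym^i(N^*)\otimes M/IM$, and the weights of $N^*$ are at least $1$. This gives the first assertion.

For a sheaf of finite length, the multiplicity is the sum of the multiplicities of the composition factors. So it is additive for such sheaves, and hence for all torsion sheaves. An exact sequence $0\to M_1\to M\to M_2\to0$ of coherent sheaves gives exact sequences
$$0\to M_1/(M_1\cap I^iM)\to M/I^iM\to M_2/I^iM_2\to0 .$$
By the first assertion and the Artin--Rees lemma, for fixed $\nu$ and large $i$ these three terms have the same multiplicity of $\nu$ as $M_1$, $M$ and $M_2$.
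\end{proof}

We write $\cH^a_Z(M)$ for the local cohomology sheaves of $M$ along $Z$.

\begin{lem}\label{lloc}
If $M$ is coherent, then each $\cH^a_Z(M)$ has finite multiplicities, and its weights are bounded above.
\end{lem}

\begin{proof}
By a finite resolution we may assume that $M$ is a vector bundle. Its local cohomology is then concentrated in the degree equal to the codimension of $Z$. There it has an increasing exhaustive filtration with quotients $M_x\otimes\det N\otimes(\Sym^iN^*)^*$, $i\geqslant0$. The weights of these quotients tend to $-\infty$.
\end{proof}

\begin{lem}\label{lext}
For coherent sheaves $M_1,M_2$ on $U$, each $\Ext^i(M_1,M_2)$ is a finite set.
\end{lem}

\begin{proof}
After resolving $M_1$ by vector bundles, it is enough to show that $H^i([U/H],M)$ is finite dimensional for coherent $M$. We use induction on the number of orbits and the triangle $R\Gamma_ZM\to M\to Rj_*j^*M$. By Lemma \ref{lloc}, it remains to treat a torsion sheaf $P$ with finite multiplicities and weights bounded above.

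Let $W$ be a finite dimensional $S$-module. The group $H^i(S^\circ,W)=H^i(V,W)^T$ is a subquotient of the weight zero part of $W\otimes\Fq[V]^{\otimes i}$. The ring $\Fq[V]$ has finite dimensional weight spaces and no positive weights, because $(\Lie V)^*$ has negative weights. Hence $H^i(S^\circ,W)$ is finite dimensional, and it vanishes for all $i$ if the weights of $W$ are negative. As $S/S^\circ$ is finite, the same is true of $H^i(S,W)$.

Now choose a coherent subsheaf $P_0\subset P$ such that $P/P_0$ has only negative weights. Cohomology commutes with direct limits, so $P/P_0$ has no cohomology. The cohomology of $P$ is therefore that of $P_0$, which has finite length.
\end{proof}

Let $F$ be the $q$-th power Frobenius morphism of $[U/H]$. We use the same letter for the Frobenius morphisms of groups, and write $H_F,S_F,V_F$ for their kernels. Let $F_U$ be the Frobenius morphism of the scheme $U$. Then
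\begin{equation}\label{efr}
R^sF_*M=H^s(H_F,F_{U*}M),
\end{equation}
where $H_F$ acts $\mathcal O_U$-linearly on $F_{U*}M$ and $H/H_F$ is identified with $H$. In particular, $R^sF_*$ preserves coherence. The functor $RF_*$ commutes with restriction to $H$-stable open sets and with $R\Gamma_Z$. For a line bundle $L$ we have $F^*L=L^q$.

Let $\mathfrak m$ be the augmentation ideal of the coordinate ring of $V_F$, and let $\kappa(s,\beta)$ be the dimension of the $\tau$-weight space of weight $-\beta$ in $\mathfrak m^{\otimes s}$. For each $s$, only finitely many of these numbers are nonzero. The ideal $\mathfrak m$ is nilpotent and $\mathfrak m/\mathfrak m^2=(\Lie V)^*$, so
\begin{equation}\label{ekap}
\kappa(0,0)=1,\qquad\kappa(0,\beta)=0\ \ (\beta\ne0),\qquad\kappa(s,\beta)=0\ \ (s\geqslant1,\ \beta\leqslant0).
\end{equation}

\begin{lem}\label{lfr}
If $M$ is coherent or torsion, then
$$[R^sF_*M:\nu]\leqslant\sum_\beta\kappa(s,\beta)\,[M:q\nu+\beta].$$
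\end{lem}

\begin{proof}
Suppose first that $M$ is given by a finite dimensional $S$-module $W$. The closed immersion $BS\to[U/H]$ commutes with Frobenius. So $R^sF_*M$ is given by $H^s(S_F,W)$, regarded as a module over $S/S_F\cong S$. Weight $\nu$ for this structure is weight $q\nu$ for the original action of $S$. Since $S_F/V_F$ is diagonalizable, $H^s(S_F,W)$ embeds in $H^s(V_F,W)$. The latter is a subquotient of $W\otimes\mathfrak m^{\otimes s}$, by the normalized cobar complex. This proves the inequality for $M$. Long exact sequences and direct limits extend it to all torsion sheaves.

Now let $M$ be coherent and put $R=R^sF_*M$. Choose $i$ with $[I^iR:\nu]=0$. By (\ref{efr}), $R$ is computed by the cobar complex of $H_F$, which is a complex of coherent $\mathcal O_U$-modules. Given $i'$, we have $F_{U*}(I^lM)\subset I^{i'}F_{U*}M$ for large $l$. Apply the Artin--Rees lemma to the submodule of cocycles. It shows that, for large $l$, the image of $R^sF_*(I^lM)\to R$ lies in $I^iR$. Hence $[R:\nu]\leqslant[R^sF_*(M/I^lM):\nu]$, and the torsion case applies.
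\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s3}

Let $D=\{0,1,\ldots,q-1\}^e$. For each word $w$ in the alphabet $D$, define a complex $M_w$ on $[X/H]$ by
$$M_\emptyset=L_0,\qquad M_{wd}=RF_*(M_w\otimes L(d))\quad(d\in D).$$
Its cohomology sheaves are coherent and vanish in negative degrees. If $w=d_0\ldots d_{r-1}$ and $a=\sum_tq^td_t$, then the projection formula gives $M_w=RF^r_*(L_0\otimes L(a))$. Hence
\begin{equation}\label{eler}
H^m([X/H],L_0\otimes L(a))=H^m([X/H],M_w).
\end{equation}

\begin{prop}\label{pfin}
For each $m$, the sheaves $\cH^m(M_w)$ lie in finitely many isomorphism classes as $w$ runs over all words.
\end{prop}

The proof is by induction on the number of orbits in an open set. It is given in Subsection \ref{ss1}, using the three lemmas below. Let $U$, $Z$ and $\tau$ be as in Notation \ref{nota}. On $U$, put
$$A^m_w=\cH^m(M_w),\qquad C^m_w=\cH^m(R\Gamma_ZM_w),\qquad P^m_w=\cH^0_Z(A^m_w),\qquad Q^m_w=A^m_w/P^m_w .$$
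In the three lemmas we assume that, for each $m$, the restrictions of the $A^m_w$ to $U\setminus Z$ lie in finitely many isomorphism classes.

\begin{lem}\label{lwin}
For each $m$ there is $c\geqslant 0$ such that, for all $b\leqslant m$ and all $w$, the weights of $A^b_w$ are at least $-c$ and the weights of $C^b_w$ are at most $c$.
\end{lem}

\begin{lem}\label{lfree}
For each $m$, the weights of $P^m_w$ are bounded above independently of $w$, and the sheaves $Q^m_w$ lie in finitely many isomorphism classes.
\end{lem}

\begin{lem}\label{ltor}
For each $m$ and $\nu$, the multiplicities $[C^m_w:\nu]$ and $[P^m_w:\nu]$ are bounded independently of $w$.
\end{lem}

These lemmas are proved in Subsections \ref{ss2} and \ref{ss3}. We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{t3}]
Write $M^{\leqslant m}$ for the canonical truncation of a complex $M$. The complex $M_w^{\leqslant m}$ is the cone of a morphism $\cH^m(M_w)[-m-1]\to M_w^{\leqslant m-1}$. By Proposition \ref{pfin}, Lemma \ref{lext} and induction on $m$, the complexes $M_w^{\leqslant m}$ lie in finitely many isomorphism classes.

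Take these classes as the states of an automaton. Since $RF_*$ is left exact for the standard $t$-structure, the class of $M_{wd}^{\leqslant m}$ depends only on $d$ and the class of $M_w^{\leqslant m}$. This defines the transitions. As output take $\dim H^m([X/H],M_w^{\leqslant m})$, which is finite by Lemma \ref{lext}. By (\ref{eler}), the automaton computes the required function from the base $q$ digits of $a$. Grouping base $p$ digits into blocks gives an automaton in base $p$.
\end{proof}

\subsection{Proof of Proposition \ref{pfin}}\label{ss1}

We prove the assertion for the restrictions to each $H$-stable open set $U$. It is trivial for $U=\emptyset$. Otherwise choose an orbit $Z$ closed in $U$. By induction the assertion holds on $U\setminus Z$, so the three lemmas apply, for every admissible $\tau$.

Fix $m$. By Lemmas \ref{lwin} and \ref{lfree}, the weights of $P^m_w\subset A^m_w$ lie in an interval independent of $w$. By Lemma \ref{ltor}, their multiplicities are bounded. So the sheaves $P^m_w$ have bounded length.

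Apply the bound on weights to finitely many admissible cocharacters spanning the rational cocharacter space of $T$. It follows that the composition factors of the $P^m_w$ have their $T$-weights in a fixed finite set. A simple $S$-module is trivial on $V$, so it embeds in the finite dimensional module $\operatorname{Ind}_{S^\circ}^S\eta$ for one of its $T$-weights $\eta$. Hence only finitely many composition factors occur.

By Lemma \ref{lext}, the $P^m_w$ therefore lie in finitely many isomorphism classes. So do the $Q^m_w$, by Lemma \ref{lfree}. Since $A^m_w$ is an extension of $Q^m_w$ by $P^m_w$, another application of Lemma \ref{lext} completes the induction.\qed

\subsection{Proof of Lemmas \ref{lwin} and \ref{lfree}}\label{ss2}

Let $\delta_d$ be the $\tau$-weight of the fibre $L(d)_x$. There are spectral sequences
$$R^sF_*(A^b_w\otimes L(d))\Rightarrow A^{s+b}_{wd},\qquad R^sF_*(C^b_w\otimes L(d))\Rightarrow C^{s+b}_{wd}.$$
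By Lemmas \ref{ladd} and \ref{lfr}, for $E=A$ and for $E=C$ they give
\begin{equation}\label{erec}
[E^m_{wd}:\nu]\leqslant\sum_{s=0}^m\sum_\beta\kappa(s,\beta)\,[E^{m-s}_w:q\nu+\beta-\delta_d].
\end{equation}
Given $m$, fix an integer $\gamma$ which bounds all $|\delta_d|$ and all $\beta$ such that $\kappa(s,\beta)\ne0$ for some $s\leqslant m$.

\begin{proof}[Proof of Lemma \ref{lwin}]
By Lemmas \ref{ladd} and \ref{lloc}, we can choose $c\geqslant2\gamma$ so that the assertion holds for the empty word. Let $0\leqslant\beta\leqslant\gamma$. If $\nu<-c$, then $q\nu+\beta-\delta_d<-2c+2\gamma\leqslant-c$. If $\nu>c$, then $q\nu+\beta-\delta_d>2c-\gamma\geqslant c$. The assertion now follows from (\ref{erec}), by induction on the length of the word.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lfree}]
Consider the spectral sequence
\begin{equation}\label{ess}
E_2^{a,b}=\cH^a_Z(A^b_w)\Rightarrow C^{a+b}_w .
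\end{equation}
For $a\geqslant2$ we have $\cH^a_Z(A^b_w)=R^{a-1}j_*j^*A^b_w$. By hypothesis, these sheaves lie in finitely many isomorphism classes for fixed $a,b$. No differential enters the columns $a=0,1$. Hence, for $a=0,1$,
\begin{equation}\label{elow}
[\cH^a_Z(A^m_w):\nu]\leqslant[C^{a+m}_w:\nu]+\sum_{r=2}^{m+1}[\cH^{a+r}_Z(A^{m-r+1}_w):\nu].
\end{equation}
By Lemmas \ref{lloc} and \ref{lwin}, there is $c'$, independent of $w$, which bounds above the weights of $P^m_w$ and of $\cH^1_Z(A^m_w)=\cH^1_Z(Q^m_w)$. This proves the first assertion. Also, the weights of $Q^m_w$ are at least $-c$, with $c$ as in Lemma \ref{lwin}.

Fix one of the sheaves $Q^m_w$ and call it $Q_0$. It is enough to treat those $Q=Q^m_w$ for which $j^*Q\cong j^*Q_0$. Neither $Q$ nor $Q_0$ has torsion, so we may regard both as subsheaves of $j_*j^*Q_0$. The quotients are $\cH^1_Z(Q)$ and $\cH^1_Z(Q_0)$.

The image of $Q$ in $\cH^1_Z(Q_0)$ is coherent and has all weights at least $-c$. By Lemma \ref{lloc}, the sum of all coherent subsheaves of $\cH^1_Z(Q_0)$ with this property has finite length. Its inverse image in $j_*j^*Q_0$ is a coherent sheaf $Q_1$ which contains every such $Q$.

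Next choose $i$ so that all weights of $I^iQ_0$ exceed $c'$. The image of $I^iQ_0$ in $\cH^1_Z(Q)$ is a torsion sheaf with no weights, so it is zero. Thus
$$I^iQ_0\subset Q\subset Q_1,$$
where the outer terms do not depend on $Q$.

The sheaf $Q_1/I^iQ_0$ has finite length. By Lemma \ref{lext}, a sheaf of finite length has only finitely many simple subsheaves. By induction on the length, it has only finitely many subsheaves. So there are finitely many possibilities for $Q$.
\end{proof}

\subsection{Proof of Lemma \ref{ltor}}\label{ss3}

By (\ref{elow}) with $a=0$, it suffices to bound $[C^m_w:\nu]$. We use induction on $m$. Let $\gamma$ and $c$ be as above. For $\nu>c$ the multiplicity is zero.

Suppose that $\nu<-c$. Then $[P^m_w:\nu]=0$. For $a\geqslant1$, the sheaves $\cH^a_Z(A^b_w)=\cH^a_Z(Q^b_w)$ lie in finitely many isomorphism classes, by Lemma \ref{lfree}. So (\ref{ess}) and Lemma \ref{lloc} bound $[C^m_w:\nu]$ independently of $w$.

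It remains to treat $|\nu|\leqslant c$. Let $w=d_0\ldots d_{r-1}$, and let $w_t$ be its initial segment of length $t$. Define integers $\nu_t$ by
$$\nu_r=\nu,\qquad\nu_t=q\nu_{t+1}-\delta_{d_t}\quad(0\leqslant t<r).$$
Put
$$u_t=[C^m_{w_t}:\nu_t],\qquad\varepsilon_t=\sum_{s=1}^m\sum_{\beta\geqslant1}\kappa(s,\beta)\,[C^{m-s}_{w_t}:\nu_t+\beta].$$
By (\ref{ekap}) and (\ref{erec}),
\begin{equation}\label{estep}
u_{t+1}\leqslant u_t+\varepsilon_t .
\end{equation}

Let $t_0$ be the largest $t$ with $|\nu_t|>c$, or let $t_0=0$ if there is none. Then $|\nu_t|\leqslant qc+\gamma$ for $t_0\leqslant t\leqslant r$. Either $w_{t_0}$ is empty or $|\nu_{t_0}|>c$. So Lemma \ref{lloc} and the cases already treated give $u_{t_0}\leqslant K_0$, for a constant $K_0$ independent of $w$. The inductive hypothesis gives $\varepsilon_t\leqslant K_1$ for $t\geqslant t_0$, with $K_1$ also independent of $w$.

We show that only a bounded number of the $\varepsilon_t$ with $t\geqslant t_0$ are nonzero. Let $\pi_t$ be the largest weight of $\bigoplus_{b\leqslant m}C^b_{w_t}$, with $\pi_t=-\infty$ if this sheaf is zero. Only $\beta\geqslant0$ occurs in (\ref{erec}), so $q\pi_{t+1}\leqslant\pi_t+\delta_{d_t}$. On the other hand, $q\nu_{t+1}=\nu_t+\delta_{d_t}$. Hence
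$$\pi_{t+1}-\nu_{t+1}\leqslant(\pi_t-\nu_t)/q .$$
We have $\pi_{t_0}-\nu_{t_0}\leqslant(q+1)c+\gamma$. Choose $\ell$ with $q^\ell>(q+1)c+\gamma$. For $t\geqslant t_0+\ell$ we get $\pi_t-\nu_t<1$, and so $\pi_t\leqslant\nu_t$. Every term of $\varepsilon_t$ involves a weight strictly larger than $\nu_t$, so $\varepsilon_t=0$ for these $t$.

Now (\ref{estep}) gives $[C^m_w:\nu]=u_r\leqslant K_0+\ell K_1$. The lemma is proved.\qed

\section{Contracting actions on flag varieties}\label{s4}

We return to the field $k$. It is immediate from Definition \ref{dcon} that a contracting action remains contracting when we restrict it to a stable open subset or to an open subgroup. It also remains contracting when we pull it back along a surjection with finite \'etale kernel, since a multiple of $\tau$ lifts.

\begin{prop}\label{pgroup}
The diagonal action of $G$ on $\B_G\times\B_G$ is contracting.
\end{prop}

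\begin{proof}
There are finitely many orbits, by the Bruhat decomposition. Two Borel subgroups $B,B'$ contain a common maximal torus. Their intersection is smooth and solvable, and the roots of its unipotent radical are the common roots of $B$ and $B'$. The normal space is $\mathfrak g/(\mathfrak b+\mathfrak b')$, whose weights are the negatives of these roots. So any cocharacter that is positive on the roots of $B$ will do.
\end{proof}

The orbits in the next proof are well known (see \cite{mwz,tr}).

\begin{prop}\label{pgl}
The groups $GL_n\times GL_1$ and $GL_n$ act contractingly on $\B_{GL_{n+1}}\times\B_{GL_n}$.
\end{prop}

\begin{proof}
Let $E=k^{n+1}$. We first show that $GL(E)$ acts contractingly on the variety $Y$ of triples consisting of two complete flags and a line $kv$ in $E$.

Choose a basis $(v_i)$ adapted to both flags. The algebra $A$ of endomorphisms preserving both flags is spanned by the matrix units $v_l\mapsto v_i$ with $i\preceq l$, for a partial order $\preceq$. It contains the diagonal matrices. So $Av$ is spanned by the $v_i$ with $i$ in a lower set $J$. Let $\sigma$ be the set of maximal elements of $J$ and put $v_\sigma=\sum_{i\in\sigma}v_i$.

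We have $Av=Av_\sigma$, so $v=gv_\sigma$ for some $g\in A$. The diagonal entries of $g$ indexed by $\sigma$ are nonzero, since $v$ generates $Av$. The other diagonal entries can be changed without changing $gv_\sigma$. So we may take $g$ invertible. This shows that there are finitely many orbits, and we may assume that $v=v_\sigma$.

The stabilizer is the unit group of the algebra $\{g\in A:gv\in kv\}$. It is therefore smooth and solvable. The Lie algebra of its unipotent radical lies in the span of the matrix units with $i\prec l$. The normal space is an extension of $\mathfrak g/(\mathfrak b+\mathfrak b')$ by $\Hom(kv,E/Av)$.

For $i\in J$, let $t_i$ be the largest number of steps in an increasing chain in $J$ starting at $i$. For $i\notin J$, let $t_i$ be minus the number of elements $l\preceq i$ with $l\notin J$. Then
$$t_i>t_l\ \text{ for }i\prec l,\qquad t_i=0\ \text{ for }i\in\sigma,\qquad t_i<0\ \text{ for }i\notin J .$$
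The cocharacter $\tau(z)=\operatorname{diag}(z^{t_i})$ fixes $v$. It has positive weights on the matrix units with $i\prec l$, and negative weights on $\mathfrak g/(\mathfrak b+\mathfrak b')$ and on $E/Av$. So the action on $Y$ is contracting.

The triples whose line is not contained in the hyperplane of the second flag form a stable open subset of $Y$. It is isomorphic to
$$GL(E)\times^{GL_n\times GL_1}(\B_{GL_{n+1}}\times\B_{GL_n}).$$
Induction of spaces preserves orbits, stabilizers and normal spaces. This proves the assertion for $GL_n\times GL_1$. That group is the direct product of $GL_n$ and the scalar matrices, which act trivially. The assertion for $GL_n$ follows by projecting $\tau$ to the first factor.
\end{proof}

The finiteness of orbits in the following lemma is Richardson's tangent space argument \cite{ri}.

\begin{lem}\label{linv}
Let $p$ be odd and let $H$ act contractingly on $X$. Let $\theta$ denote involutions of $H$ and of $X$ with $\theta(hx)=\theta(h)\theta(x)$. Then $H^\theta$ acts contractingly on $X^\theta$.
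\end{lem}

\begin{proof}
As $p$ is odd, the fixed scheme of an involution of a smooth variety is smooth, and taking fixed vectors is exact. Let $x\in X^\theta$, with orbit $Z=Hx$, stabilizer $S$ and normal space $N$. The map $\Lie H\to T_xZ$ is onto because $S$ is smooth. Hence $\Lie H^\theta\to T_x(Z^\theta)$ is onto. So every $H^\theta$-orbit in $Z^\theta$ is open, and there are finitely many. Moreover, the normal space to $H^\theta x$ in $X^\theta$ is $N^\theta$.

The stabilizer $S^\theta$ is smooth and has solvable identity component. Its unipotent radical lies in the unipotent radical $V$ of $S$. A semisimple automorphism of a connected affine group preserves a maximal torus \cite[7.5]{st}, so $S^\circ$ has a $\theta$-stable maximal torus $T$. After conjugation, the cocharacter $\tau$ of Definition \ref{dcon} takes values in $T$.

The sets of $T$-weights of $\Lie V$ and of $N$ are $\theta$-stable. So $\tau+\theta\tau$ is again positive on $\Lie V$ and negative on $N$. It takes values in $S^\theta$, and it has the required properties.
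\end{proof}

\begin{corl}\label{cinv}
Let $p$ be odd.

{\rm i)} For an involution $\theta$ of $G$, every open subgroup of $G^\theta$ acts contractingly on $\B_G$.

{\rm ii)} The groups $SO_n$ and $Spin_n$ act contractingly on $\B_{SO_{n+1}}\times\B_{SO_n}$.
\end{corl}

\begin{proof}
i) Apply Lemma \ref{linv} to the action in Proposition \ref{pgroup} and the involution $(B,B')\mapsto(\theta B',\theta B)$. Its fixed variety is $G^\theta$-equivariantly isomorphic to $\B_G$.

ii) Apply Lemma \ref{linv} to the action of $GL_n$ in Proposition \ref{pgl}. On $GL_n$, let $\theta$ be the inverse transpose. On flags in $k^{n+1}$ and in $k^n$, let $\theta$ take orthogonal complements for the standard forms. The fixed group is $O_n$, and each connected component of the fixed variety is a copy of $\B_{SO_{n+1}}\times\B_{SO_n}$. Restrict to $SO_n$ and to one component, and then pull back to $Spin_n$.
\end{proof}

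\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s5}

Let $n_G=\dim\B_G$ and let $\omega$ be the canonical bundle of $\B_G$. By Kempf's vanishing theorem and Serre duality \cite[II.4.2, II.4.5]{ja}, for dominant $\lambda$ we have
$$R\Gamma(\B_G,\cL(\lambda))=\nabla_G(\lambda),\qquad R\Gamma(\B_G,\omega\otimes\cL(\lambda^*)^{-1})=\Delta_G(\lambda)[-n_G].$$
Hence, for a closed subgroup $K$ with a character $\chi$,
\begin{equation}\label{esym}
\Ext^m_K(\chi,\Delta_G(\lambda))=H^{m+n_G}\big([\B_G/K],\,\omega\otimes\cL(\lambda^*)^{-1}\otimes\chi^{-1}\big).
\end{equation}
For a connected reductive subgroup $H$ and $X=\B_G\times\B_H$, the K\"unneth formula gives
\begin{equation}\label{ebra}
\Ext^m_H(\Delta_H(\mu),\Delta_G(\lambda))=H^{m+n_G}\big([X/H],\,(\omega\otimes\cL(\lambda^*)^{-1})\boxtimes\cL(\mu^*)\big).
\end{equation}
On both varieties the anticanonical bundle is ample and equivariant.

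\begin{proof}[Proof of Theorem \ref{t2} and Corollary \ref{c1}]
The actions in question are contracting, by Proposition \ref{pgl} and Corollary \ref{cinv}. Apply Theorem \ref{t3} to (\ref{esym}) and (\ref{ebra}), with $L_0$ the pullback of $\omega$. This gives the automatic functions in the corollary. The dominant weights and the characters of $K$ form finitely generated monoids, so the dimensions are bounded over all weights and characters.

For $a=(1,p^r)$ with $r\geqslant1$, the input consists of the letter $(1,0)$, then $r-1$ letters $(0,0)$, and then the letter $(0,1)$. The state of a finite automaton after such an input is eventually periodic in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly (ii) implies (i).

Assume (iii). Weyl modules pull back to Weyl modules under a central isogeny. The kernel is diagonalizable, so Ext groups do not change. We may therefore take $(G,H)$ to be one of the two listed pairs. For $(Spin_{n+1},Spin_n)$, condition (ii) follows from (\ref{ebra}), Corollary \ref{cinv}(ii) and Theorem \ref{t3}, as in the previous proof.

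For $(SL_{n+1},GL_n)$, the group $H$ is the kernel of the determinant on the subgroup $\widehat H=GL_n\times GL_1$ of $GL_{n+1}$. Extend $\Delta_H(\mu)$ and $\Delta_G(\lambda)$ to Weyl modules $W$ and $W'$ for $\widehat H$ and $GL_{n+1}$. Then
$$\Ext^m_H(W,W')=\bigoplus_{i\in\mathbb Z}\Ext^m_{\widehat H}(W\otimes{\det}^i,W').$$
The action of the scalar matrices shows that at most one summand is nonzero. Each $W\otimes\det^i$ is a Weyl module for $\widehat H$. So (\ref{ebra}), Proposition \ref{pgl} and Theorem \ref{t3} bound the summands uniformly, and (ii) follows.

Finally, suppose that (iii) fails. By Theorem \ref{tbr}, $B_H$ has no dense orbit on $\B_G$. By Rosenlicht's theorem, there is a nonconstant $B_H$-invariant rational function $f$ on $\B_G$. For a suitable dominant $\lambda_0$, the space of $s\in\nabla_G(\lambda_0)$ with $fs\in\nabla_G(\lambda_0)$ is nonzero. It is $B_H$-stable, so it contains a $B_H$-eigenvector $s$.

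Let $l\geqslant1$. Choose $r$ so large that $\lambda_1=(p^r-1)\rho-l\lambda_0$ is dominant, where $\rho$ is half the sum of the positive roots. Let $s'$ be a $B_H$-eigenvector in $\nabla_G(\lambda_1)$. The sections $s's^lf^i$, $0\leqslant i\leqslant l$, are linearly independent $B_H$-eigenvectors of a single weight $\mu$ in
$$\nabla_G((p^r-1)\rho)\cong\Delta_G((p^r-1)\rho),$$
the Steinberg module \cite[II.3.18]{ja}. By the universal property of Weyl modules \cite[II.2.13]{ja}, the corresponding branching multiplicity is at least $l+1$. Since $l$ is arbitrary, (i) fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pneg}]
The subgroup $SL_n$ is spherical in $SL_{n+1}$ for $n\geqslant2$ (see \cite{kn}). The module $\Delta(d\varpi_1)$ is dual to the space of forms of degree $d$ in $n+1$ variables. As an $SL_n$-module, this space is the direct sum of the homogeneous components of $k[x_1,\ldots,x_n]$ of degrees $0,\ldots,d$.

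For $r\geqslant0$, the ideal $(x_1^{p^r},\ldots,x_n^{p^r})$ is $SL_n$-stable. The quotient by it is one dimensional in degree $n(p^r-1)$, and $SL_n$ acts trivially on that line. So each $r$ with $n(p^r-1)\leqslant d$ gives an invariant linear form on a different summand. There are $1+\lfloor\log_p(1+d/n)\rfloor$ such values of $r$.
\end{proof}

\end{document}
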